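\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\Hk}{\mathcal{H}_{\rm kin}}
\newcommand{\bn}{\bar\nu}
\newcommand{\Ob}{\bar\Omega}

\title{\boldmath Higgs-Induced Gravitational Waves beyond Lattice Fits: a Scaling Law, a Sum Rule and the Top Quark Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A Higgs field non-minimally coupled to curvature can heat the Universe during kination and emit gravitational waves that carry information on the top-quark mass. Current predictions rest on fits to lattice simulations of one real scalar. We derive three analytic results that hold throughout the non-linear classical evolution. First, in the limit of weak self-coupling $\lambda$, the spectrum of an $O(N)$ field takes a universal form. This fixes its dependence on $\lambda$ and on the inflationary scale, with frequencies proportional to $\lambda^{1/4}$. Second, the heating efficiency has an explicit upper bound that includes the electroweak gauge fields. Third, for the disconnected (Wick) part of the source, the area under the peak is bounded by the knee frequency of the inflationary tail, whatever the time correlations of the field. The amplitude of this part grows at most as $\xi^{3/2}$ with the non-minimal coupling, up to a logarithm. The published heating fits follow the scaling law. The published gravitational-wave amplitude exceeds the sum rule by a factor of four at the usual benchmark, and by more at larger $\xi$. It is therefore either dominated by non-Gaussian correlations or overestimated.}

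\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Colliders determine the Higgs potential near the electroweak scale. Its extrapolation to inflationary energies depends so strongly on the top-quark mass $m_t$ that even the sign of the self-coupling is uncertain there. Cosmology offers a more direct probe if the Higgs was once driven to large amplitudes. A minimal way to achieve this uses only the Lagrangian
\begin{equation}\label{eq:L}
\mathcal{L}=\left(\frac{M_P^2}{2}-\xi H^\dagger H\right)R-|D_\mu H|^2-\lambda(H^\dagger H)^2+\mathcal{L}_{\rm gauge}+\mathcal{L}_\phi\,,
\end{equation}
with an inflaton $\phi$ whose kinetic energy dominates after inflation. The curvature then turns negative and the Higgs undergoes a Hubble-Induced Phase Transition (HIPT).

This heating mechanism was first studied for a homogeneous field \cite{FB,DM,OSS}, then through linear fluctuations \cite{BR}, and finally on the lattice \cite{BLR,LR23,FOS}. Ref.~\cite{BLLR} fitted the simulated Gravitational-Wave (GW) spectrum as a function of $\lambda$, of $\nu=\sqrt{3\xi/2}$ and of the Hubble rate $\Hk$ at the onset of kination. Laverda and Rubio \cite{LR25} combined these fits with the three-loop running of $\lambda$. They found a peak of height up to $h^2\Omega_{\rm GW,0}\sim10^{-9}$, at a frequency correlated with $m_t$, and proposed to measure it together with the inflationary tail.

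To our knowledge this remains the best prediction for the scenario. It has three limitations. The functional form of the fits is empirical. They assume an instantaneous end of inflation. They also describe a real scalar, whereas the Higgs is a gauged doublet, a gap noted in \cite{FOS}. Analytic treatments of non-linear scalar sources do not supply a strict check, since they give rules of thumb \cite{GT} or adopt a particular time dependence of the source \cite{Midiri}.

Here we obtain three results directly from the non-linear field equations.
\begin{enumerate}
\item \emph{A scaling law.} For an $O(N)$ field, the limit $\lambda\to0$ gives
\begin{equation}\label{eq:intro1}
\Omega_{\rm GW,0}(f)\propto\frac{\mathcal{H}_b^2}{\lambda M_P^2}\,\mathcal{F}_\nu\!\left(f/\lambda^{1/4}\right),
\end{equation}
with an explicit backreaction scale $\mathcal{H}_b$. The inflationary scale and the size of the initial fluctuations enter only through $\mathcal{H}_b$. The fitted correlation between frequency and $m_t$ thus becomes a derived power law.

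\item \emph{A heating bound.} The energy of the classical gauge-Higgs system never exceeds the closed expression \eqref{eq:Emax}, for any gauge couplings.

\item \emph{A sum rule.} Let $\Ob^{\rm d}$ be the disconnected part of the GW spectrum, normalised to the Higgs energy, and $f_{\rm ht}$ the knee of the inflationary tail. Then
\begin{equation}\label{eq:intro2}
\int_0^\infty\Ob^{\rm d}(f)\,df\le\frac{\sqrt2\,\pi}{9}\,\frac{\Lambda}{N}\,f_{\rm ht}\,.
\end{equation}
The number $\Lambda$ involves only the equal-time gradient energy, and we bound it explicitly.
\end{enumerate}

Section~\ref{sec:setup} fixes the assumptions and Section~\ref{sec:heating} derives the heating bound. The scaling law and the sum rule are obtained in Section~\ref{sec:GW}. Section~\ref{sec:top} confronts them with the lattice fits and draws the consequences for $m_t$. We conclude in Section~\ref{sec:concl} and give two technical proofs in the appendices. No simulations were performed: all numbers are evaluations of closed formulas.

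\section{The spectator Higgs field in conformal variables}\label{sec:setup}

We use the approximations that underlie the parametric analysis of \cite{LR25}. The Higgs is a classical spectator field with amplitude well below $M_P/\xi$, and fermions are omitted. The coupling $\lambda>0$ is frozen at its value near the Hubble-induced minimum. We take $\nu>2$ throughout.

During kination $a=(\tau/\tau_0)^{1/2}$, with conformal time $\tau\ge\tau_0=1/(2\Hk)$, and the Hubble rate obeys $\mathcal{H}^2=\tau_0/(4\tau^3)$. We collect the $N$ real components of the scalar in $Y=ah$, with $N=4$ for the doublet and $N=1$ for the simulations. Then
\begin{equation}\label{eq:eom}
Y''-\nabla^2Y-M^2Y+\lambda|Y|^2Y=0\,,\qquad M^2=\frac{\bn^2}{\tau^2}\,,\qquad \bn^2=\nu^2-\frac14\,.
\end{equation}
When gauge fields are present, derivatives of $Y$ are covariant. Brackets denote averages over a homogeneous and isotropic ensemble of smooth solutions with finite moments, so that spatial divergences average to zero. We define
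\begin{equation}
s=\langle|Y|^2\rangle\,,\quad K=\tfrac12\langle|Y'|^2\rangle\,,\quad G=\tfrac12\langle|\nabla Y|^2\rangle\,,\quad V=\tfrac{\lambda}{4}\langle|Y|^4\rangle\ge\tfrac{\lambda}{4}s^2\,,
\end{equation}
and call $B\ge0$ the conformal energy density of the gauge fields. The relevant energies are
\begin{equation}
E_+=K+G+V+B\,,\qquad E=E_+-\tfrac12M^2s\,.
\end{equation}
The classical gauge action is conformally invariant. The only explicit time dependence is therefore in $M^2$, and
\begin{equation}\label{eq:work}
E'=-\tfrac12(M^2)'s\qquad\Longleftrightarrow\qquad\frac{dE}{d\ln\tau}=M^2s\ge0\,.
\end{equation}
We assume $E(\tau_0)\ge0$. The physical energy density, including the non-minimal terms, is $a^4\rho_h=E+\bn^2s'/\tau$, which tends to $E$ at late times.

By \emph{vacuum data} we mean Gaussian scalar data with half a quantum per mode \cite{BR}. Each component of $Y$ and $Y'$ has spectrum $1/(2k)$ and $k/2$ respectively, for $k\le k_{\max}$. These data give
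\begin{equation}\label{eq:vac}
s(\tau_0)=\frac{Nk_{\max}^2}{8\pi^2}\,,\qquad E(\tau_0)=\frac{k_{\max}^2-M_0^2}{2}\,s(\tau_0)+\frac{(N+2)\lambda}{4N}\,s(\tau_0)^2\,,
\end{equation}
with $M_0=M(\tau_0)$. Hence $E(\tau_0)\ge0$ whenever the tachyonic band is covered. Unless stated otherwise we take $k_{\max}=M_0$.

\section{Energy bounds and the onset of heating}\label{sec:heating}

Everything in this section includes the gauge fields. We first show that interactions cannot make the field grow faster than the linear zero mode. Define
\begin{equation}
s_0=\max\left\{s(\tau_0),\frac{(2\nu-1)E(\tau_0)}{M_0^2}\right\},\qquad \bar s=s_0\left(\frac{\tau}{\tau_0}\right)^{2\nu+1},\qquad \bar E=\frac{M^2\bar s}{2\nu-1}\,.
\end{equation}
The Cauchy--Schwarz inequality and $2K\le2E+M^2s$ give
\begin{equation}\label{eq:sprime}
s'\le2\sqrt{s\,(2E+M^2s)}\,.
\end{equation}
The pair $(\bar s,\bar E)$ satisfies \eqref{eq:work} and saturates \eqref{eq:sprime}. Let $m=\max(s/\bar s,E/\bar E)$. Both right-hand sides are non-decreasing and homogeneous of degree one in $(s,E)$, so $s'\le m\bar s'$ and $E'\le m\bar E'$. Whichever ratio equals $m$ thus has a non-positive derivative. Since $m(\tau_0)\le1$,
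\begin{equation}\label{eq:comparison}
s\le\bar s\,,\qquad E\le\bar E\qquad\text{for all }\tau\ge\tau_0\,.
\end{equation}

Assume that the initial fluctuations are small, $\lambda s_0\le M_0^2$. They cannot reach the minimum of the potential before the time $\tau_1$ at which $\lambda\bar s=M^2$,
\begin{equation}\label{eq:tau1}
\left(\frac{\tau_1}{\tau_0}\right)^{2\nu+3}=\frac{M_0^2}{\lambda s_0}=\frac{8\pi^2}{N\lambda}\,.
\end{equation}
The last equality holds for vacuum data with $(N+2)(2\nu-1)\lambda\le32\pi^2$, by \eqref{eq:vac}. The exponent $2\nu+3$ is familiar from the homogeneous approximation \cite{BR}.

For later times we introduce $D=(4\lambda E+M^4)^{1/2}$. From $V\ge\lambda s^2/4$ we have $D\ge|\lambda s-M^2|$. Equation~\eqref{eq:work} then gives
\begin{equation}
DD'=-(M^2)'(\lambda s-M^2)\le-(M^2)'D\,,
\end{equation}
so $D+M^2$ never increases. This combination controls the positive part of the energy,
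\begin{equation}
4\lambda E_+=D^2-M^4+2M^2\lambda s\le(D+M^2)^2\,.
\end{equation}
At $\tau_1$, eq.~\eqref{eq:comparison} yields $D\le M^2[1+4/(2\nu-1)]^{1/2}$, and hence $D+M^2\le4\nu M^2/(2\nu-1)$. We conclude that
\begin{equation}\label{eq:Emax}
\boxed{\;E\le E_+\le E_{\max}\equiv\frac{\nu^2(\nu+\frac12)^2}{\lambda\,\tau_1^4}=\frac{4\nu^2(2\nu+1)^2}{\lambda}\left(\frac{\lambda s_0}{M_0^2}\right)^{\frac{4}{2\nu+3}}\Hk^4\;}
\end{equation}
for $\tau\ge\tau_1$. The bound also holds earlier, since then $E_+\le\bar E+M^2\bar s/2\le M^2\bar s\le M^4(\tau_1)/\lambda\le E_{\max}$.

Being monotonic and bounded, $E$ converges, and the Higgs sector ends up redshifting as radiation. The heating efficiency and temperature,
\begin{equation}\label{eq:Theta}
\Theta_{\rm ht}=\frac{a^2E}{3\Hk^2M_P^2}\,,\qquad T_{\rm ht}=\left(\frac{30}{\pi^2g_*}\right)^{1/4}\frac{E^{3/4}}{\sqrt3\,\Hk M_P}\,,
\end{equation}
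are bounded by replacing $E$ with $E_{\max}$. For $N=1$, $\nu=20$ and $\lambda=10^{-3}$ one has $E_{\max}=9.4\times10^8\,\Hk^4$, while the fit of \cite{LR23} gives $1.3\times10^8\,\Hk^4$.

\section{Stochastic gravitational-wave background}\label{sec:GW}

From here on we consider the $O(N)$ scalar theory with an $O(N)$-symmetric ensemble. Gauge fields return in Section~\ref{sec:general}. The canonical tensor mode $v_{ij}=aM_Ph_{ij}/2$ obeys
\begin{equation}\label{eq:v}
v_{ij}''-\nabla^2v_{ij}+\frac{v_{ij}}{4\tau^2}=\frac{\Pi_{ij}}{aM_P}\,,\qquad \Pi_{ij}=(\partial_iY\cdot\partial_jY)^{\rm TT}\,.
\end{equation}
The non-minimal stress $\xi\,\partial_i\partial_jh^2$ is longitudinal and has no transverse-traceless (TT) part. The retarded Green function is ${\rm Im}[u_k(\tau)u_k^*(\tau')]/k$, where
\begin{equation}
u_k(\tau)=\sqrt{\pi k\tau/2}\;\big[J_0(k\tau)+iY_0(k\tau)\big]
\end{equation}
is built from Bessel functions and tends to $e^{i(k\tau-\pi/4)}$. The waves emitted up to a time $\tau_f$ therefore carry, once inside the horizon, a conformal energy $W=a^4\rho_{\rm GW}$ given by
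\begin{equation}\label{eq:W}
W=\frac{1}{2M_P^2}\int\!\frac{d^3k}{(2\pi)^3}\int_{\tau_0}^{\tau_f}\!\!\int_{\tau_0}^{\tau_f}\frac{d\tau\,d\tau'}{a(\tau)a(\tau')}\,{\rm Re}\big[u_k(\tau)u_k^*(\tau')\big]P_\Pi(k;\tau,\tau')\,.
\end{equation}
Here $P_\Pi$ is the unequal-time spectrum of $\Pi_{ij}$, summed over indices.

In \cite{BLLR,LR25}, $\tau_f$ is the radiation time and $E_f=E(\tau_f)$ is taken as the final Higgs energy. We follow that convention and write
\begin{equation}
\Ob(k)=\frac{1}{E_f}\frac{dW}{d\ln k}\,,\qquad \Ob_{\rm tot}=\frac{W}{E_f}\,,\qquad L=\ln\frac{\tau_f}{\tau_0}\,.
\end{equation}
After thermalisation with $g_*=106.75$, entropy conservation gives the present-day quantities
\begin{equation}\label{eq:today}
h^2\Omega_{\rm GW,0}=1.63\times10^{-5}\,\Ob\,,\qquad f=f_*\frac{k}{E_f^{1/4}}\,,\qquad f_*\simeq4.6\times10^{10}\ {\rm Hz}\,.
\end{equation}
The knee $f_{\rm ht}$ corresponds to $k=a\mathcal{H}$ at the time when the Higgs and inflaton energies are equal,
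\begin{equation}\label{eq:kht}
k_{\rm ht}=\frac{\sqrt2\,E_f}{3\Hk M_P^2}=\frac{2\sqrt2}{3}\frac{\tau_0E_f}{M_P^2}\,.
\end{equation}

\subsection{A universal spectrum at weak coupling}\label{sec:scaling}

In a classical quartic theory, rescaling the field moves $\lambda$ into the initial conditions \cite{KT}. Equation~\eqref{eq:eom} has a further property: since $M\propto1/\tau$, it is invariant under dilatations of space and time. A smaller $\lambda$ should then only postpone the transition and enlarge it self-similarly. We now make this precise.

Consider centred Gaussian data at $\tau_0$ that do not depend on $\lambda$. Let their spectra vanish above some $k_{\max}$ and be bounded by a constant times $k^{-\alpha}$, with $\alpha=0$ or $1$. The coefficient of the growing solution $(\tau/\tau_0)^{\nu+1/2}$ is
\begin{equation}\label{eq:g}
g=\frac{(\nu-\frac12)Y+\tau_0Y'}{2\nu}\bigg|_{\tau_0}\,.
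\end{equation}
We assume that its spectrum behaves as $\mathcal{A}\,\tau_0^{1-\alpha}k^{-\alpha}$ for $k\to0$, with $\mathcal{A}>0$. Vacuum data have $\alpha=1$ and $\mathcal{A}=(2\nu-1)^2/(32\nu^2)$. The case $\alpha=0$ is the white spectrum of a field that was heavy during inflation. A crossover of finite duration is covered by placing $\tau_0$ at its end.

The solution of the linear mode equation that behaves as $t^{\nu+1/2}$ at small times is
\begin{equation}
U(\kappa,t)=\Gamma(\nu+1)(2/\kappa)^\nu\sqrt t\,J_\nu(\kappa t)\,.
\end{equation}
We define the backreaction time $\tau_b$ by setting $\lambda s=M^2$ for this growing solution,
\begin{equation}\label{eq:taub}
N\lambda\,\mathcal{A}\,c_\alpha\left(\frac{\tau_b}{\tau_0}\right)^{2\nu+\alpha}=\bn^2\,,\qquad c_\alpha=\int_0^\infty\frac{d\kappa}{2\pi^2}\,\kappa^{2-\alpha}U(\kappa,1)^2\,.
\end{equation}
The antiderivative of $\kappa^{1-2\nu}J_\nu^2$ is $-\kappa^{2-2\nu}(J_{\nu-1}^2+J_\nu^2)/(4\nu-2)$, so $c_1=\nu^2/[\pi^2(2\nu-1)]$. For vacuum data this gives
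\begin{equation}\label{eq:taubvac}
\frac{\tau_b}{\tau_0}=\left[\frac{8\pi^2(2\nu+1)}{N\lambda}\right]^{\frac{1}{2\nu+1}}.
\end{equation}

Now introduce
\begin{equation}\label{eq:rescale}
t=\tau/\tau_b\,,\qquad \mathbf{y}=\mathbf{x}/\tau_b\,,\qquad\kappa=k\tau_b\,,\qquad \psi=\sqrt\lambda\,\tau_b\,Y\,.
\end{equation}
The field $\psi$ solves \eqref{eq:eom} with $\lambda=1$, starting at $t_0=\tau_0/\tau_b$. As $\lambda\to0$ we have $t_0\to0$. The linear solution then tends to a Gaussian field with spectrum
\begin{equation}\label{eq:limitspec}
\frac{\bn^2}{Nc_\alpha}\,\kappa^{-\alpha}\,U(\kappa,t)\,U(\kappa,t')\,,
\end{equation}
from which $\lambda$, $\tau_0$, $\mathcal{A}$ and $k_{\max}$ have disappeared.

Appendix~\ref{app:limit} proves that the full non-linear solution converges too, on any fixed interval $t\le T=\tau_f/\tau_b$. Its energy converges to a positive number. Its GW energy converges in every smooth window of $\kappa$, with connected correlations included.

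It remains to restore units. Both $E$ and $\Pi_{ij}$ scale as $1/(\lambda\tau_b^4)$, and $a^2=t\,\tau_b/\tau_0$. Equation~\eqref{eq:W} then gives $W\propto\tau_0/(\lambda^2\tau_b^7M_P^2)$. With $\mathcal{H}_b^2=\tau_0/(4\tau_b^3)$ we obtain
\begin{equation}\label{eq:scaling}
\boxed{\;E_f=\big[e+o(1)\big]\frac{\bn^4}{\lambda\tau_b^4}\,,\qquad \Ob(f)=\frac{\mathcal{H}_b^2}{\lambda M_P^2}\left[S\!\left(\frac{e^{1/4}\bn f}{\lambda^{1/4}f_*}\right)+o(1)\right]\;}
\end{equation}
for $\lambda\to0$, the second relation being understood after smoothing in $\ln f$. The number $e$ and the function $S$ depend only on $(\nu,N,\alpha,T)$.

For the energy and the peak, this means
\begin{equation}\label{eq:exponents}
E_f\propto\Hk^4\,\lambda^{-1+\frac{4}{2\nu+\alpha}}\,,\qquad \Ob_{\rm p}\propto\Hk^2\,\lambda^{-1+\frac{3}{2\nu+\alpha}}\,,\qquad f_{\rm p}=F\,\lambda^{1/4}\,.
\end{equation}
A factor $\lambda^{1/4}$ is familiar from quartic preheating \cite{Dufaux}. Here both the peak momentum and the energy have non-trivial, $\nu$-dependent exponents, and these cancel in $f_{\rm p}$. Equation~\eqref{eq:kht} further gives
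\begin{equation}\label{eq:Q}
f_{\rm ht}=\frac{8\sqrt2}{3}f_*\,\bn^3\left(\frac{e}{\lambda}\right)^{3/4}\frac{\mathcal{H}_b^2}{M_P^2}\,,\qquad Q\equiv\frac{\Ob_{\rm p}f_{\rm p}}{f_{\rm ht}}\,.
\end{equation}
In the limit, both $F$ and $Q$ are independent of $\lambda$, $\Hk$ and $\mathcal{A}$.

\subsection{A sum rule relating the peak to the knee}\label{sec:sumrule}

The scaling law leaves open the height of $S$ and its dependence on $\nu$. We now constrain both, at any $\lambda>0$.

Let $C(p;\tau,\tau')$ be the exact two-point spectrum of one component of the non-linear field. The four-point function in $P_\Pi$ splits into products of two-point functions and a connected remainder. The first piece is
\begin{equation}\label{eq:Pd}
P_\Pi^{\rm d}(k;\tau,\tau')=N\int\frac{d^3p}{(2\pi)^3}\,p_\perp^4\,C(p;\tau,\tau')\,C(q;\tau,\tau')\,,\qquad q=|\mathbf{k}-\mathbf{p}|\,,
\end{equation}
where $p_\perp$ is the component of $\mathbf{p}$ orthogonal to $\mathbf{k}$. The TT projection supplies $p_\perp^4/2$, and there are two contractions. A superscript ${\rm d}$ marks all quantities computed from \eqref{eq:Pd}.

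This is the term kept in analytic treatments based on Wick's theorem \cite{Dufaux}. It is the whole signal in the linear and Hartree approximations, and the leading term of the $1/N$ expansion.\footnote{The only connected diagrams of the same order in $N$ exchange a spin-zero singlet between the two stresses. The TT projection removes them.} We make no assumption about $C$.

Insert \eqref{eq:Pd} into \eqref{eq:W} and use $d^3k\,d^3p=8\pi^2kpq\,dk\,dp\,dq$. The moments of the spectrum become
\begin{align}
\int k^j\,dW^{\rm d}&=\frac{N}{16\pi^4M_P^2}\int_0^\infty\!\!\int_0^\infty dp\,dq\;pq\int_{|p-q|}^{p+q}dk\;k^{j+1}p_\perp^4\,I(k;p,q)\,,\label{eq:moments}\\
I(k;p,q)&=\iint d\tau\,d\tau'\,{\rm Re}\big[u_k(\tau)u_k^*(\tau')\big]\frac{C(p;\tau,\tau')C(q;\tau,\tau')}{a(\tau)a(\tau')}\,.\label{eq:I}
\end{align}
The key observation is that, at fixed $p$ and $q$, the last factor in \eqref{eq:I} does not depend on $k$. It cannot therefore resonate with all the graviton momenta at once.

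To quantify this, note that $C(p;\cdot,\cdot)$ is a real, positive semi-definite kernel. By the Schur product theorem, so is the last factor in \eqref{eq:I}. It can thus be expanded as $\sum_ng_n(\tau)g_n(\tau')$ with real $g_n$, and $I=\sum_n|\int u_kg_n\,d\tau|^2\ge0$. Appendix~\ref{app:bessel} shows that
\begin{equation}\label{eq:plancherel}
\int_0^\infty dk\,\Big|\int u_k(\tau)g(\tau)\,d\tau\Big|^2\le\pi\int g^2\,d\tau
\end{equation}
for real $g$. Summing over $n$ removes all unequal-time information,
\begin{equation}\label{eq:Ibound}
\int_0^\infty I\,dk\le\pi\int_{\tau_0}^{\tau_f}\frac{d\tau}{a^2}\,C(p;\tau,\tau)\,C(q;\tau,\tau)\,.
\end{equation}

The remaining weight in \eqref{eq:moments} is geometric. In the triangle with sides $p,q,k$, let $\theta$ be the angle opposite to $k$, and $\theta_1,\theta_2$ the other two. The height over $k$ is $p_\perp$. Hence
\begin{equation}
kp_\perp=pq\sin\theta\,,\qquad p_\perp^2=pq\sin\theta_1\sin\theta_2\le pq\cos^2(\theta/2)\,.
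\end{equation}
Maximising over $\theta$, at $\sin^2(\theta/2)=1/3$ and $1/5$ respectively, gives
\begin{equation}\label{eq:triangle}
k^2p_\perp^4\le\frac{16}{27}(pq)^3\,,\qquad kp_\perp^4\le\frac{32}{5^{5/2}}(pq)^{5/2}\,.
\end{equation}

The $p$ and $q$ integrals now factorise. The measure $d\sigma=Np^2C(p;\tau,\tau)\,dp/(2\pi^2)$ has $\int d\sigma=s$ and $\int p^2d\sigma=2G$. H\"older's inequality gives $\int p^{3/2}d\sigma\le s^{1/4}(2G)^{3/4}$. Since $d\tau/a^2=\tau_0\,d\ln\tau$, we find
\begin{align}
\int k\,dW^{\rm d}&\le\frac{4\pi}{27}\frac{\tau_0}{NM_P^2}\int(2G)^2\,d\ln\tau\,,\label{eq:first}\\
W^{\rm d}&\le\frac{8\pi}{5^{5/2}}\frac{\tau_0}{NM_P^2}\int s^{1/2}(2G)^{3/2}\,d\ln\tau\,.\label{eq:zeroth}
\end{align}
Dividing \eqref{eq:first} by $E_fk_{\rm ht}$ gives the sum rule
\begin{equation}\label{eq:sumrule}
\boxed{\;\frac{1}{f_{\rm ht}}\int_0^\infty\Ob^{\rm d}(f)\,df\le\frac{\sqrt2\,\pi}{9}\frac{\Lambda}{N}\,,\qquad\Lambda=\int_{\tau_0}^{\tau_f}\left(\frac{2G}{E_f}\right)^2d\ln\tau\;}
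\end{equation}
The scalar equation of motion has not been used. The result therefore holds for any potential, including the sextic extension studied in \cite{LR25}.\footnote{At this level of generality the constant is optimal up to a factor of two. A thin shell $C\propto\delta(p-p_0)\cos[p_0(\tau-\tau')/\sqrt3]$ with $p_0\tau_0\gg1$ puts half the weight of $I$ at $k=2p_0/\sqrt3$, where the first inequality in \eqref{eq:triangle} is saturated.}

For the quartic potential we can also bound $\Lambda$. Since $K\ge0$ and $V\ge\lambda s^2/4$,
\begin{equation}\label{eq:Gbound}
2G\le2E+w\,,\qquad w=\max\{0,\,M^2s-\lambda s^2/2\}\le M^2s\,.
\end{equation}
The ratio $w^2/(M^2s)$ is largest at $\lambda s=2M^2/3$, where it equals $8M^4/(27\lambda)$. Using \eqref{eq:work} and $M\le M_0$, we get
\begin{equation}
(2G)^2\le4E^2+\left(4E+\frac{8M_0^4}{27\lambda}\right)\frac{dE}{d\ln\tau}\,.
\end{equation}
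Integrating with $0\le E\le E_f$ yields
\begin{equation}\label{eq:Lambda}
\Lambda\le4L+2+\frac{8}{27}\,\frac{(4\nu^2-1)^2\,\Hk^4}{\lambda E_f}\,.
\end{equation}

\subsection{A ceiling on the amplitude}

Equation~\eqref{eq:zeroth} gives a bound in which $E_f$ does not appear. From \eqref{eq:work} and \eqref{eq:Gbound},
\begin{equation}
\int2G\,d\ln\tau\le(2L+1)E_f\,.
\end{equation}
From \eqref{eq:Emax}, $G\le E_{\max}-\lambda s^2/4$. Maximising over $s$ gives $2sG\le8E_{\max}^{3/2}/\sqrt{27\lambda}$. Writing the integrand of \eqref{eq:zeroth} as $(2sG)^{1/2}\,2G$, we obtain
\begin{equation}
\Ob^{\rm d}_{\rm tot}\le0.56\,(2L+1)\,\frac{\tau_0E_{\max}^{3/4}}{N\lambda^{1/4}M_P^2}\,.
\end{equation}
Let $h_1^2=6\xi\mathcal{H}^2(\tau_1)/\lambda=\nu^2\tau_0/(\lambda\tau_1^3)$ be the position of the Hubble-induced minimum at $\tau_1$. Using $(\nu+\frac12)^3\le\nu(\nu+1)^2$, we arrive at
\begin{equation}\label{eq:ceiling}
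\boxed{\;\Ob^{\rm d}_{\rm tot}\le0.56\,\frac{(\nu+1)(2L+1)}{N}\,\frac{h_1^2}{M_P^2}\,,\qquad h_1^2=\frac{4\nu^2\Hk^2}{\lambda}\left(\frac{N\lambda}{8\pi^2}\right)^{\frac{3}{2\nu+3}}\;}
\end{equation}
where the last expression is for vacuum data. At fixed $\lambda$ and $L$ the ceiling grows as $\nu^3\propto\xi^{3/2}$ for large $\nu$.

\subsection{Gauge fields and connected correlations}\label{sec:general}

A weaker bound covers the entire signal of the gauge-Higgs system. Let $\varepsilon(\mathbf{x})\ge0$ be the local density whose average is $E_+$, and define the clumping factor $\mathcal{C}=\sup_\tau\langle\varepsilon^2\rangle/E_+^2$.

The anisotropic stress is a sum of terms $\pm X_iX_j$, where $\mathbf{X}$ runs over the covariant gradients and the electric and magnetic fields. These satisfy $\sum|\mathbf{X}|^2\le2\varepsilon$, and the traceless part of $X_iX_j$ has norm $\sqrt{2/3}\,|\mathbf{X}|^2$. The TT projection is orthogonal, so $\langle\Pi_{ij}\Pi_{ij}\rangle\le\frac83\,\mathcal{C}E_+^2$.

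We also have $|u_k|\le1$, because $x[J_0^2(x)+Y_0^2(x)]$ increases to $2/\pi$ \cite[\S13.74]{Watson}. Minkowski's inequality applied to \eqref{eq:W} then gives
\begin{equation}
W\le\frac{4\,\mathcal{C}}{3M_P^2}\left(\int E_+\frac{d\tau}{a}\right)^2 .
\end{equation}
By \eqref{eq:work}, $E_+=E+\tau E'/2$. An integration by parts bounds the integral by $a(\tau_f)E_f/\Hk$. Therefore
\begin{equation}\label{eq:general}
\Ob_{\rm tot}\le4\,\mathcal{C}\,\Theta_{\rm ht}(\tau_f)\,.
\end{equation}
With \eqref{eq:Emax}, the full signal at fixed $\lambda$, $\Hk$ and $L$ can grow faster than $\nu^4$ only if the clumping factor grows without bound.

\section{Probing the top-quark mass with gravitational waves}\label{sec:top}

\subsection{Comparison with the lattice fits}

Table~\ref{tab:scaling} tests the scaling law against the $N=1$ formulas listed in Appendix~\ref{app:fits}. At $\nu=20$ the fitted energy changes by a factor of about $4000$, while $e$ changes by $5\%$. The combination $f_{\rm p}\lambda^{-1/4}$ is constant to $10\%$ over the whole table, and the radiation time corresponds to a nearly fixed $T$. The ratio $Q$ drifts more, by a factor of $2.7$ at $\nu=10$. We have not proved a rate of convergence in \eqref{eq:scaling}, and $(\tau_0/\tau_b)^2$ is between $0.13$ and $0.54$ here. The table is thus evidence that the limit is already useful for the energy and frequency at realistic couplings.

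\begin{table}[t]
\centering
\begin{tabular}{cc|ccccc}
$\nu$&$\lambda$&$E_f/\Hk^4$&$T$&$e$&$f_{\rm p}\lambda^{-1/4}$ [GHz]&$Q$\\\hline
10&$10^{-2}$&$4.2\times10^5$&8.6&0.26&183&1.3\\
10&$10^{-4}$&$1.6\times10^7$&8.3&0.24&193&0.8\\
10&$10^{-6}$&$5.8\times10^8$&7.7&0.21&197&0.5\\\hline
20&$10^{-2}$&$1.6\times10^7$&8.9&0.22&191&42\\
20&$10^{-4}$&$1.0\times10^9$&9.0&0.21&197&37\\
20&$10^{-6}$&$6.2\times10^{10}$&9.0&0.21&201&33
\end{tabular}
\caption{The fits of \cite{LR23,BLLR} in the variables of Section~\ref{sec:scaling}, with $\tau_b$ from \eqref{eq:taubvac}. At fixed $\nu$ and $T$, the last three columns should approach constants as $\lambda\to0$.}\label{tab:scaling}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
$\nu$&10&15&20&24&30\\\hline
$E_f/\Hk^4$&$2.6\times10^6$&$2.8\times10^7$&$1.3\times10^8$&$3.1\times10^8$&$7.9\times10^8$\\
$L$&2.82&2.65&2.56&2.51&2.45\\
Bound from \eqref{eq:sumrule}, \eqref{eq:Lambda}&15.4&10.5&9.0&8.5&8.2\\
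$Q$ from the GW fit&1.0&8.3&40&116&480
\end{tabular}
\caption{The sum rule for $N=1$ and $\lambda=10^{-3}$, evaluated with the heating fit of \cite{LR23}, against the GW fit of \cite{BLLR}. No entry depends on $\Hk$. The GW fit was calibrated for $\nu\le24$ and is used beyond that range in \cite{LR25}.}\label{tab:sumrule}
\end{table}

Table~\ref{tab:sumrule} tests the sum rule. For the fitted spectral shape, $f_{\rm ht}^{-1}\int\Ob\,df$ equals $1.2\,Q$, $1.1\,Q$ and $1.0\,Q$ at $\nu=10$, $15$ and $20$. No shape is available above $\nu\simeq22$, so there we can only compare $Q$ itself.

At the benchmark $\nu=20$ of \cite{LR25}, inside the calibrated range of all the fits, the fitted area is $4.4$ times the bound. For $\nu=24$ and $30$, $Q$ exceeds the bound by factors of $14$ and $58$. The fits can therefore describe the continuum theory at $\nu=20$ only if connected correlations supply at least three quarters of the area. At larger $\nu$, for a peak of similar width, they would have to supply nearly all of it.

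The comparison is conservative, because \eqref{eq:Gbound} discards the kinetic energy. Ref.~\cite{LR23} reports gradient fractions of up to $40\%$ at the radiation time. If $G\le0.4E_f$ held at all times, the bound at $\nu=20$ would fall from $9.0$ to $0.8$.

We have not established the origin of the excess, but one possibility can be tested easily. The lattice source in \cite{BLLR} retains the term $\xi\,\partial_i\partial_jh^2$, whose TT part vanishes in the continuum. Any mismatch between the discrete derivatives and the discrete projector would turn it into spurious power proportional to $\xi^2$. Repeating one run without this term would settle the point.

\subsection{Absolutely stable electroweak vacuum}

In the scaling regime the top-quark mass enters the peak frequency only through
\begin{equation}
\lambda(h_b;m_t)=\left(f_{\rm p}/F\right)^4,\qquad h_b^2=6\xi\mathcal{H}_b^2/\lambda\,.
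\end{equation}
For given $\nu$, the peak frequency measures $\lambda$. The knee then gives $\mathcal{H}_b$ through \eqref{eq:Q}, and with it the scale $h_b$ at which $\lambda$ is measured. This fixes a point on the running coupling, and hence $m_t$. The observable $Q$ constrains $\nu$ separately. None of these steps requires an instantaneous end of inflation, or the identification of $\Hk$ with the inflationary scale. The existing fits suggest $F\simeq2\times10^{11}$ Hz for $N=\alpha=1$, a calibration that should be rechecked together with the amplitude.

The ceiling lies below the published amplitude. Take an ungauged doublet with $\lambda=10^{-3}$, $\nu=20$, $\Hk=10^{12}$ GeV and $L=2.56$. Equation~\eqref{eq:ceiling} gives
\begin{equation}
h^2\!\int\Omega^{\rm d}_{\rm GW,0}\,d\ln f\le4\times10^{-11}\,,
\end{equation}
while the single-field fit gives $9\times10^{-11}$. At $\nu=30$ the fit exceeds the doublet ceiling by a factor of $26$, for any $\Hk$ at this $\lambda$.

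\subsection{Unstable electroweak vacuum}

For larger $m_t$ the self-coupling vanishes at a scale $\mu_{\rm inst}(m_t)$. A transition confined to the region $\lambda>0$ has $h_1<\mu_{\rm inst}$, and both $\Hk$ and $\lambda$ then drop out of \eqref{eq:ceiling}. For $N=4$ and the range $\nu\le35$, $L\le3.5$ covered in \cite{LR23},
\begin{equation}
h^2\!\int\Omega^{\rm d}_{\rm GW,0}\,d\ln f\le6.6\times10^{-4}\left(\frac{\mu_{\rm inst}}{M_P}\right)^2\simeq1.1\times10^{-16}\left(\frac{\mu_{\rm inst}}{10^{12}\,{\rm GeV}}\right)^2.
\end{equation}
An integrated signal of $10^{-10}$ from this contribution would require $\mu_{\rm inst}\gtrsim9\times10^{14}$ GeV. Since $\mu_{\rm inst}$ decreases with $m_t$, this is an upper limit on the top-quark mass that does not involve the inflationary scale.

\section{Conclusions}\label{sec:concl}

We have derived a substantial part of the Higgs-induced GW phenomenology that was previously fitted. The scaling law \eqref{eq:scaling} determines, at weak coupling, how the whole spectrum depends on the self-coupling and the inflationary scale. It holds for any number of scalar components and a broad class of initial states. The bound \eqref{eq:Emax} limits the heating of the full classical gauge-Higgs system. The sum rule \eqref{eq:sumrule} relates the two observables proposed in \cite{LR25}, and the ceiling \eqref{eq:ceiling} ties the amplitude to the position of the Higgs minimum.

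Some questions remain open. We have not computed the function $S$. The sum rule and the ceiling concern the disconnected part of a scalar source. The connected part and the gauge stresses are controlled only by \eqref{eq:general}, which the published fit satisfies in Table~\ref{tab:sumrule}. We have thus shown what the fitted amplitude requires, without proving it wrong. With gauge fields the rescaling \eqref{eq:rescale} leaves the ratios $g^2/\lambda$ as extra parameters, and our convergence proof does not cover that case. Gravitons emitted later by the thermal plasma are a separate contribution.

The sum rule needs only the gradient energy, which lattice codes already record. It can therefore serve as a check on future simulations of scalar GW sources during kination.

\appendix

\section{The weak-coupling limit}\label{app:limit}

We prove the convergence used in Section~\ref{sec:scaling}. Splitting off the random linear solution and estimating the energy of the remainder is a method taken from the theory of wave equations with random data \cite{BT}. The additional issue here is the singular mass term at $t\to0$. Constants $c$ may depend on $\nu$, $N$, $T$ and the initial spectra, but not on $\lambda$.

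\paragraph{Linear part.} Write the linear solution as $g_kA_k(\tau)+d_k\tilde A_k(\tau)$, with $g$ from \eqref{eq:g} and $d=Y(\tau_0)-g$. The mode functions $A_k$ and $\tilde A_k$ have the same data at $\tau_0$ as $(\tau/\tau_0)^{1/2+\nu}$ and $(\tau/\tau_0)^{1/2-\nu}$. Both are combinations of $\sqrt\tau J_\nu(k\tau)$ and $\sqrt\tau\,Y_\nu(k\tau)$. The small- and large-argument forms of these functions give, for $k\le k_{\max}$,
\begin{equation}
t_0^{\nu+1/2}\big(|A_k|+|\tilde A_k|\big)\le c\min(t,1/\kappa)^{\nu+1/2}\,.
\end{equation}
A $t$-derivative costs a factor $\max(\kappa,1/t)$. At fixed $(\kappa,t)$ and $t_0\to0$, the same expansions give $t_0^{\nu+1/2}A_k\to U$ and $t_0^{\nu+1/2}\tilde A_k\to0$.

Let $z$ be the rescaled linear solution, set to zero for $t<t_0$. By \eqref{eq:taub} its spectrum is at most $c\,\kappa^{-\alpha}\min(t,1/\kappa)^{2\nu+1}$. Since $\nu>2$,
\begin{equation}\label{eq:zbounds}
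\langle|z|^2\rangle\le c\,t^{2\nu-2+\alpha}\,,\qquad\langle|z'|^2+|\nabla z|^2\rangle\le c\,t^{2\nu-4+\alpha}\,.
\end{equation}
For each component, realise the data for all $\lambda$ with the same two white noises in $\mathbf{y}$, using only the first one for $g$. By dominated convergence, $z$ and its first derivatives converge in mean square to those of the field with spectrum \eqref{eq:limitspec}. As they are Gaussian, they converge in all moments.

\paragraph{A uniform bound on the remainder.} The difference $r=\psi-z$ vanishes for $t\le t_0$ and solves
\begin{equation}
r''-\nabla^2r-\frac{\bn^2}{t^2}\,r=-|z+r|^2(z+r)\,.
\end{equation}
All spatial norms below refer to the shrinking ball $|\mathbf{y}|<1+T-t$. On this ball define
\begin{equation}
\mathcal{N}[r]^2=\int\Big(|r'|^2+|\nabla r|^2+\frac{\bn^2}{t^2}|r|^2\Big)\,,\qquad\mathcal{E}=\frac12\mathcal{N}[r]^2+\frac14\int|r|^4\,.
\end{equation}
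Sobolev's inequality gives $\|r\|_6\le c\,\mathcal{N}[r]$. In $\mathcal{E}'$ the boundary term is non-positive, because the ball shrinks at the speed of light. The mass terms contribute at most $\int2\bn^2\,r\cdot r'/t^2\le2\bn\,\mathcal{E}/t$. The non-linear terms obey
\begin{equation}
\big||z+r|^2(z+r)-|r|^2r\big|\le c\,(|z|^3+|z||r|^2)\,.
\end{equation}
Together these give
\begin{equation}
\mathcal{E}'\le\Big(\frac{2\bn}{t}+c\|z\|_\infty\Big)\mathcal{E}+c\|z\|_6^3\sqrt{\mathcal{E}}\,,
\end{equation}
and Gr\"onwall's lemma yields
\begin{equation}\label{eq:apriori}
\sup_{t\le T}t^{-\bn}\sqrt{\mathcal{E}}\le c\,\exp\Big(c\int_0^T\|z\|_\infty dt\Big)\int_0^Tt^{-\bn}\|z\|_6^3\,dt\,.
\end{equation}

By \eqref{eq:zbounds} and $\bn<\nu$, every moment norm of the last integrand is $O(t^{2\nu-3})$, which is integrable. Morrey's inequality bounds $\|z\|_\infty$ by $c\|z\|_{W^{1,4}}$, whose mean is $O(t^{\nu-2})$. The exponent in \eqref{eq:apriori} is thus a seminorm of a Gaussian field with bounded mean. By Fernique's theorem it has bounded exponential moments. All moments of \eqref{eq:apriori} are therefore bounded uniformly in $\lambda$. The same estimate shows that the solution exists up to $T$.

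\paragraph{Convergence.} Take two values of $\lambda$, with solutions $\psi_1$ and $\psi_2$. Let $\delta r$ and $\delta z$ be the differences, and put $b=(\|\psi_1\|_6+\|\psi_2\|_6)^2$. The same energy estimate, with H\"older's and Sobolev's inequalities, gives
\begin{equation}
\big(t^{-\bn}\mathcal{N}[\delta r]\big)'\le c\,b\,t^{-\bn}\big(\|\delta z\|_6+\mathcal{N}[\delta r]\big)\,.
\end{equation}
Hence
\begin{equation}
\sup_{t\le T}t^{-\bn}\mathcal{N}[\delta r]\le c\,\exp\Big(c\int_0^Tb\,dt\Big)\int_0^Tt^{-\bn}\,b\,\|\delta z\|_6\,dt\,.
\end{equation}
By \eqref{eq:zbounds} and \eqref{eq:apriori}, every moment norm of $b$ is $O(t^{2\nu-2})$. The exponential is therefore bounded in probability. The mean of the last integral tends to zero as both couplings do, by dominated convergence with majorant $c\,t^{2\nu-3}$. Thus $r$ is Cauchy in probability. Together with the uniform moment bounds, this proves that $(\psi,\psi')$ converges in the local $H^1\times L^2$ norm, in all moments.

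\paragraph{Observables.} The mean energy is controlled by this norm and so converges. The rescaled initial energy is $O(t_0^{2\nu-4+\alpha})$ and tends to zero. Equation~\eqref{eq:work} then gives
\begin{equation}
e\,\bn^4=\bn^2\int_0^T\langle|\psi|^2\rangle\,\frac{dt}{t^3}\,.
\end{equation}
This is positive, since $\psi\equiv0$ would imply $r\equiv0$ and hence $z\equiv0$.

Finally, let $\chi(\kappa)$ be smooth with compact support in $(0,\infty)$. By \eqref{eq:W}, the rescaled GW energy in the window $\chi^2$ is
\begin{equation}
\frac12\Big\langle\Big|\int_0^T\frac{dt}{\sqrt t}\int d^3y\;\mathcal{K}_{ijlm}(t,\mathbf{y})\,\partial_l\psi\cdot\partial_m\psi\Big|^2\Big\rangle\,,
\end{equation}
where $\mathcal{K}$ is the Fourier transform of $\chi\,u_\kappa(t)$ times the TT projector. This kernel decays faster than any power of $|\mathbf{y}|$, uniformly for $t\le T$. Cover space with unit balls. By homogeneity, $\|\nabla\psi\|_2$ has the same bounds and the same convergence on each of them. Minkowski's inequality and dominated convergence then show that the windowed energy converges. The limit is built from \eqref{eq:limitspec} alone, which establishes \eqref{eq:scaling}.

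\section{A Plancherel inequality for kination}\label{app:bessel}

For real $g$, the left-hand side of \eqref{eq:plancherel} equals $\frac\pi2(\|\mathsf{J}g\|_2^2+\|\mathsf{Y}g\|_2^2)$. Here $\mathsf{J}$ and $\mathsf{Y}$ are the operators on $L^2(0,\infty)$ with kernels $\sqrt{k\tau}J_0(k\tau)$ and $\sqrt{k\tau}\,Y_0(k\tau)$.

By the Plancherel theorem for the Mellin transform, an operator with kernel $\phi(k\tau)$ has norm $\sup_{\omega\in\mathbb{R}}|\int_0^\infty x^{-1/2+i\omega}\phi(x)\,dx|$. The two integrals needed are standard \cite[\S10.22]{DLMF},
\begin{align}
\int_0^\infty x^{i\omega}J_0(x)\,dx&=2^{i\omega}\,\frac{\Gamma\big(\frac{1+i\omega}{2}\big)}{\Gamma\big(\frac{1-i\omega}{2}\big)}\,,\\
\int_0^\infty x^{i\omega}Y_0(x)\,dx&=\frac{2^{i\omega}}{\pi}\,\Gamma\Big(\frac{1+i\omega}{2}\Big)^2\sin\frac{i\pi\omega}{2}\,.
\end{align}
The first has modulus one. Since $|\Gamma(\frac{1+i\omega}{2})|^2=\pi/\cosh(\pi\omega/2)$, the second has modulus $|\tanh(\pi\omega/2)|\le1$. Both operators thus have norm at most one, which proves \eqref{eq:plancherel}.

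\section{Summary of the published parametric formulas}\label{app:fits}

With $n=-\log_{10}\lambda$, the heating fits of \cite{LR23} are
\begin{align}
z_{\rm rad}&=33.63+15.02n-0.22n^2+(7.91-0.01n+0.02n^2)\,\nu\,,\\
\ln\frac{\rho_{\rm rad}}{16\Hk^4}&=-11.10-0.06n-(0.04+0.03n)\,\nu+(5.62+0.87n)\ln\nu\,.
\end{align}
In our notation $\tau_f/\tau_0=1+z_{\rm rad}/\nu$ and $E_f=\rho_{\rm rad}(\tau_f/\tau_0)^2$. The second relation neglects the non-minimal terms in $\rho_{\rm rad}$, which \cite{LR23} finds to be below $10\%$ at that time.

The GW fits of \cite{BLLR} are
\begin{align}
k_{\rm p}/\Hk&=-15.36-1.95n+(5.29-0.08n)\,\nu\,,\\
\Ob_{\rm p}&=\Big(\frac{\Hk}{10^{10}\,{\rm GeV}}\Big)^2\exp\big[-50.92+0.40n+(7.80+0.55n)\ln\nu\big]\,,\\
\Ob_{\rm tot}&=\Big(\frac{\Hk}{10^{10}\,{\rm GeV}}\Big)^2\exp\big[-50.50+0.40n+(7.70+0.55n)\ln\nu\big]\,.
\end{align}
The fitted shape is $\Ob/\Ob_{\rm p}=(a+b)^c\,[a\,x^{b/c}+b\,x^{-a/c}]^{-c}$, with $x=f/f_{\rm p}$, $a=3$, $b=152.34-6.57\nu$ and $c=105.85-4.79\nu$. Its area is an Euler beta function,
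\begin{equation}
\frac{\int\Ob\,df}{\Ob_{\rm p}f_{\rm p}}=\frac1\gamma\Big(1+\frac ab\Big)^c\Big(\frac ba\Big)^{4/\gamma}{\rm B}\Big(\frac4\gamma,\,c-\frac4\gamma\Big)\,,\qquad\gamma=\frac{a+b}{c}\,.
\end{equation}
All numerical values use $M_P=2.435\times10^{18}$ GeV.

\end{document}
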